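# MODERATE DEVIATION PROBABILITIES FOR OPEN CONVEX SETS: A SHORT PROOF OF THE EXACT ASYMPTOTICS

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of Einmahl and Kuelbs on exact moderate deviation asymptotics for balls in Hilbert space. The sum is cut into two independent blocks, and the only quantitative normal approximation needed is the Berry–Esseen theorem on the line. The argument also gives the other four theorems of their paper, and extends the exact asymptotics to sufficiently round convex sets in any separable Banach space.

**1. Introduction.** Let $B$ be a real separable Banach space with dual $B^*$, and let $S_n=X_1+\cdots+X_n$, where $X,X_1,X_2,\ldots$ are i.i.d. $B$-valued random vectors with law $\mu$. Suppose that $S_n/n^{1/2}$ converges weakly to a centered Gaussian vector $G$ with law $\gamma$, and that

$$\text{for each } f\in B^* \text{ there is a } t>0 \text{ with } Ee^{t|f(X)|}<\infty. \tag{1.1}$$

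We are concerned with $P(S_n\in b_nD)$, where

$$b_n/n^{1/2}\to\infty\quad\text{and}\quad b_n/n^{2/3}\to0. \tag{1.2}$$

Write $H_\gamma$ for the Cameron–Martin space of $\gamma$, and put $\lambda_\gamma(x)=\|x\|_\gamma^2/2$ on $H_\gamma$ and $\lambda_\gamma=\infty$ elsewhere. We require that

$$D\text{ is open and convex},\qquad D\cap H_\gamma\neq\emptyset,\qquad 0\notin\overline D. \tag{1.3}$$

These assumptions are in force throughout.

As in [7], the results are formulated in terms of the dominating point of $D$, a notion due to Ney [14]. By [6], Theorem 1, this is the point $a_0\in\partial D$ minimizing $\lambda_\gamma$ on $\overline D$. It comes with a functional $g\in B^*$ such that, with $\sigma^2=Eg^2(G)$,

$$g>g(a_0)\text{ on }D,\qquad a_0=E(Gg(G)),\qquad \lambda_\gamma(a_0)=\sigma^2/2. \tag{1.4}$$

(The middle identity is the Cameron–Martin form of $a_0=E(Ge^{g(G)-\sigma^2/2})$.) Thus $g(a_0)=\sigma^2$, and $\sigma>0$ because $a_0\ne0$. Set

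$$Qx=x-g(x)a_0/\sigma^2,\qquad G_2=QG.$$

Then $g(G_2)=0$. Moreover, $G_2$ and $g(G)$ are independent, being jointly Gaussian and uncorrelated. We abbreviate

$$\rho=b_n/n^{1/2},\qquad h=b_n/n,\qquad p_n=(2\pi\sigma^2\rho^2)^{-1/2}\exp\{-\rho^2\lambda_\gamma(a_0)\},$$

so that $nh^2=\rho^2$, and (1.2) says that $\rho\to\infty$ and $nh^3\to0$. The notation $u_n\sim v_n$ stands for $u_n=(1+o(1))v_n$.

On the logarithmic scale, the work of Borovkov and Mogul'skii [3] gives the following; see also de Acosta [5].

THEOREM A. *We have $\rho^{-2}\log P(S_n\in b_nD)\to-\lambda_\gamma(a_0)$.*

Nonlogarithmic estimates were obtained for $b_n=n$ in [6] and [10], and in the range (1.2) by Einmahl and Kuelbs [7]. We prove all five theorems of [7], beginning with its Theorem 1.

THEOREM 1. *For $n$ large, let $Z,Z_1,\ldots,Z_n$ be i.i.d. with law $w\,d\mu$, where $w(x)=e^{hg(x)}/Ee^{hg(X)}$, and let $T_n=h(Z_1+\cdots+Z_n)$. Then $EZ=ha_0+O(h^2)$,*

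$$P(S_n\in b_nD)\sim\exp\{-\rho^2\lambda_\gamma(a_0)\}\,E\big[e^{-g(T_n-ET_n)}I\{T_n\in\rho^2D\}\big], \tag{1.5}$$

*and $\limsup_n P(S_n\in b_nD)/p_n\le1$.*

Our main object is the exact result for balls.

THEOREM 2. *Let $B$ be a Hilbert space, let $D=\{x:\|x-a\|<R\}$, and put $b=1/g(a-a_0)$. Then*

$$P(S_n\in b_nD)\sim P(G\in\rho D)\sim p_n\int_0^\infty e^{-s}P(\|G_2\|^2\le2sbR^2)\,ds. \tag{1.6}$$

This contains Theorem 5 of [7], which assumes $EX=0$ and

$$\text{for each } f\in B^* \text{ there is a } t>0 \text{ with } E(\|X\|^3e^{t|f(X)|})<\infty. \tag{1.7}$$

In Hilbert space those conditions imply both (1.1) and the central limit theorem.

For other sets we use the roundness condition of [7], with its direction $x_0$ normalized.

DEFINITION 1. The set $D$ *contains parabolic slices* at $a_0$ if there are $\beta,\delta>0$ and $x_0\in B$ with $g(x_0)=1$ such that

$$a_0+y+sx_0\in D\quad\text{whenever } g(y)=0,\ 0<s\le\delta,\ \|y\|\le\beta s^{1/2}.$$

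In that case we set $\psi(y)=\inf\{s:a_0+y+sx_0\in D\}\in[0,\infty]$ for $y\in\ker g$.

THEOREM 3. *If $D$ contains parabolic slices at $a_0$, then*

$$P(S_n\in b_nD)\sim P(G\in\rho D)\sim p_n\,E\exp\{-\rho^2\psi(G_2/\rho)\}, \tag{1.8}$$

*and $\liminf_nP(S_n\in b_nD)/p_n>0$.*

For $B=\mathbb R^d$, the first equivalence is Theorem 4 of [7]. In Hilbert space, the lower bound gives Theorem 3 of [7]. It also gives Theorem 2 of [7], which treats Banach spaces but requires (1.7), a stochastic boundedness condition and slices of the larger radius $\beta(s|\log s|)^{1/2}$.

The proof for balls in [7] compares the joint densities of smoothed linear and quadratic statistics by Fourier analysis. The other lower bounds there use a Fuk–Nagaev inequality, a Berry–Esseen theorem for $U$-statistics and Zaitsev's Gaussian approximation. We can do without these because accuracy on the small scale $1/\rho$ is needed only in the direction $g$. We cut the sum into a long block and a short one. The short block supplies this accuracy, so weak convergence suffices for the long block. Exchanging their roles then shows that the short block has little effect in the other directions.

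Several ingredients are old. Exponential tilting followed by a normal approximation goes back to Cramér [4] and Bahadur and Rao [1], and our proof of Theorem 1 condenses the one in [7]. The vector $G_2$ and the description (3.1) of the ball also appear in [7]. Applying a local estimate to one block of a sum is a familiar device for random walk bridges; see Liggett [13], and see Holst [8] and Janson [9] for related conditional limit theorems. The exponential–Gaussian limit in Proposition 1 is well known in finite dimensions [2]. The thinning step in Lemma 2 is of the kind used for multiplier central limit theorems [11].

Section 2 contains the proof of Theorem 1. In Section 3 we deduce Theorem 2 from a conditional limit theorem, which is proved in Section 4. Theorem 3 is derived from the same limit theorem in Section 5.

**2. Proof of Theorem 1.** The central limit theorem for $X$ implies that $EX=0$, that $X$ has the covariance of $G$, and that

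$$\sup_nE\|S_n/n^{1/2}\|^p<\infty,\qquad 0<p<2; \tag{2.1}$$

see [12], Section 10.1. (In Hilbert space under (1.7), this bound is immediate.) Hence $a_0=E(Xg(X))$. By (1.1) and Hölder's inequality,

$$E\big[(1+\|X\|)e^{t|g(X)|}\big]<\infty\quad\text{for some }t>0. \tag{2.2}$$

Expanding $e^{hg(X)}$ by Taylor's formula, we therefore get

$$M:=Ee^{hg(X)}=1+h^2\sigma^2/2+O(h^3),\qquad EZ=ha_0+O(h^2).$$

Dominated convergence gives $\operatorname{Var}g(Z)\to\sigma^2$ and $E|g(Z)|^3=O(1)$. Put

$$W_n=n^{-1/2}S_n-\rho a_0,\qquad Y_{n,m}=n^{-1/2}\sum_{j=1}^m(Z_j-ha_0),\qquad Y_n=Y_{n,n}.$$

Then $S_n/b_n=a_0+W_n/\rho$ and $T_n/\rho^2=a_0+Y_n/\rho$, and

$$\max_{m\le n}\rho\|EY_{n,m}\|=O(nh^3)\to0. \tag{2.3}$$

Since $hg(Z_1+\cdots+Z_n)=\rho g(Y_n)+\rho^2\sigma^2$, the definition of $w$ shows that, for bounded Borel $F$,

$$EF(W_n)=c_nE\big[e^{-\rho g(Y_n)}F(Y_n)\big],\qquad c_n:=M^ne^{-\rho^2\sigma^2}\sim e^{-\rho^2\sigma^2/2}. \tag{2.4}$$

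Take $F$ to be the indicator of $\rho(D-a_0)$. By (2.3), $g(T_n-ET_n)$ differs from $\rho g(Y_n)$ by a constant tending to zero. This proves (1.5).

For the upper bound, and for later use, fix $r\ge0$ and let

$$k_n(u)=\rho e^{-\rho u}I\{\rho u>r\},\qquad u\in\mathbb R.$$

Denote the $N(0,t\sigma^2)$ density by $\varphi_t$.

LEMMA 1. *If $m\le n$ and $m/n\to t>0$, then, uniformly in $u\in\mathbb R$,*

$$Ek_n\big(u+g(Y_{n,m})\big)\to e^{-r}\varphi_t(u).$$

PROOF. Let $N_n$ be normal with the mean and variance of $g(Y_{n,m})$. By the Berry–Esseen theorem, the probabilities that these two variables assign to an interval differ by $O(n^{-1/2})$, uniformly over intervals. Now $k_n=\int_0^\rho I\{k_n>c\}\,dc$, and each set $\{k_n>c\}$ is an interval. Replacing $g(Y_{n,m})$ by $N_n$ therefore changes the expectation by $O(\rho n^{-1/2})=o(1)$, uniformly in $u$.

The density $q_n$ of $N_n$ converges uniformly to $\varphi_t$, which is even and Lipschitz. Hence, uniformly in $u$,

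$$Ek_n(u+N_n)=\int_r^\infty e^{-s}q_n(s/\rho-u)\,ds\to e^{-r}\varphi_t(u).\qquad\square$$

Let $A_n=\{g(W_n)>0\}$. By (2.4) and Lemma 1 with $m=n$ and $r=u=0$,

$$P(A_n)\sim c_n\varphi_1(0)/\rho\sim p_n. \tag{2.5}$$

Since $\{S_n\in b_nD\}\subset A_n$ by (1.4), Theorem 1 follows. $\square$

**3. Proof of Theorem 2.** In view of (2.5), it remains to find $P(S_n\in b_nD\mid A_n)$. We use the following result, which holds in every separable Banach space.

PROPOSITION 1. *Conditionally on $A_n$, the pair $(\rho g(W_n),W_n)$ converges weakly in $\mathbb R\times B$ to $(\xi,G_2)$, where $\xi$ is a standard exponential variable independent of $G_2$.*

Let $D$ be the ball of Theorem 2. As $a_0$ minimizes $g$ on $\overline D$, the vector representing $g$ is a positive multiple of $a-a_0$. Thus $\langle x,a-a_0\rangle=bR^2g(x)$ for all $x$. Expanding the square in $\|W_n/\rho-(a-a_0)\|^2<R^2$ gives

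$$\{S_n\in b_nD\}=\{\|W_n\|^2<2bR^2\rho g(W_n)\}. \tag{3.1}$$

Since $\xi$ has a density and is independent of $G_2$, we have $P(\|G_2\|^2=2bR^2\xi)=0$. Proposition 1 therefore yields

$$P(S_n\in b_nD\mid A_n)\to P(\|G_2\|^2\le2bR^2\xi),$$

which is the integral in (1.6). Together with (2.5), this gives the asymptotics of $P(S_n\in b_nD)$. Those of $P(G\in\rho D)$ are the special case $\mu=\gamma$. $\square$

**4. Proof of Proposition 1.** We first check that tilting does not disturb the central limit theorem.

LEMMA 2. *If $m\le n$ and $m/n\to t>0$, then $Y_{n,m}$ converges weakly to $t^{1/2}G$.*

PROOF. Couple $X$ and $Z$ maximally, so that they agree on the common part $\min(1,w)\,d\mu$ of their laws. Then

$$Z-X=ZI\{Z\ne X\}-XI\{Z\ne X\},$$

and on $B\setminus\{0\}$ the two vectors on the right have laws $(w-1)^+d\mu$ and $(1-w)^+d\mu$. Take independent copies of this pair. We know that $S_m/n^{1/2}$ converges weakly to $t^{1/2}G$, and that $EY_{n,m}\to0$ by (2.3). So it suffices to prove

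$$E\Big\|\sum_{j\le m}(V_j-EV_j)\Big\|=o(n^{1/2}) \tag{4.1}$$

for i.i.d. $V_j$ whose law on $B\setminus\{0\}$ is $v\,d\mu$, where $v=v_n$ satisfies

$$0\le v\le|w-1|\le Ch(1+|g|)e^{h|g|}.$$

In Hilbert space under (1.7), the square of the left side of (4.1) is at most $nE(\|X\|^2v(X))=O(nh)$. This finishes the proof in the setting of [7], Theorem 5.

In general, fix $0<\alpha<1$. Replacing $V_j$ by $V_j'=V_jI\{v(V_j)\le\alpha\}$ changes the left side of (4.1) by at most

$$2nE\big[\|X\|v(X)I\{v(X)>\alpha\}\big]\le2n\alpha^{-2}E\big[\|X\|v^3(X)\big]=O(nh^3)\to0,$$

where we used (2.2). Let $\omega_j$ be uniform on $(0,1)$ and let $\varepsilon_j$ be symmetric random signs, all independent of each other and of the $X_j$. Then $V_j'$ has the law of $\theta_jX_j$, where $\theta_j=I\{\omega_j<v(X_j)\le\alpha\}$. The set $J=\{j\le m:\omega_j<\alpha\}$ is independent of the $X_j$ and contains every $j\le m$ with $\theta_j=1$. Hence

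$$
\begin{aligned}
E\Big\|\sum_{j\le m}(V_j'-EV_j')\Big\|
&\le2E\Big\|\sum_{j\le m}\varepsilon_j\theta_jX_j\Big\|
\le2E\Big\|\sum_{j\in J}\varepsilon_jX_j\Big\|\\
&\le4E\Big\|\sum_{j\in J}X_j\Big\|\le C'E|J|^{1/2}\le C'(\alpha n)^{1/2}.
\end{aligned}
$$

The first and third steps are the usual symmetrization inequalities. The second is Jensen's inequality, applied to the additional signs, and the fourth is (2.1). As $C'$ does not depend on $\alpha$, we obtain (4.1). $\square$

*Conclusion of the proof.* Let $F:B\to\mathbb R$ be bounded and Lipschitz, and let $r\ge0$. We claim that

$$E\big[F(QY_n)k_n(g(Y_n))\big]\to e^{-r}\varphi_1(0)EF(G_2). \tag{4.2}$$

Fix $0<t<1/2$ and write $Y_n=U_n+U_n'$, where $U_n'=Y_{n,\lfloor tn\rfloor}$ is the short block. The two blocks are independent, and Lemmas 1 and 2 apply to each.

First condition on $U_n$ and apply Lemma 1 to $U_n'$. Lemma 2 for $U_n$ then gives

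$$
\begin{aligned}
E\big[F(QU_n)k_n(g(Y_n))\big]&=e^{-r}E\big[F(QU_n)\varphi_t(g(U_n))\big]+o(1)\\
&\to e^{-r}\varphi_1(0)\,EF\big((1-t)^{1/2}G_2\big).
\end{aligned}\tag{4.3}
$$

Here we used the independence of $G_2$ and $g(G)$, and the identity $\int\varphi_t\varphi_{1-t}=\varphi_1(0)$.

Next, $|F(QY_n)-F(QU_n)|\le C\min(1,\|U_n'\|)$, where $C$ depends only on $F$ and $Q$. Condition on $U_n'$ and apply Lemma 1 to $U_n$. Lemma 2 for $U_n'$ then gives

$$\limsup_nE\big[|F(QY_n)-F(QU_n)|\,k_n(g(Y_n))\big]\le C\varphi_{1/2}(0)\,t^{1/2}E\|G\|. \tag{4.4}$$

Letting $t\downarrow0$ in (4.3) and (4.4) proves (4.2).

By (2.4) and (2.5), relation (4.2) says that

$$E\big[F(QW_n)I\{\rho g(W_n)>r\}\mid A_n\big]\to P(\xi>r)\,EF(G_2). \tag{4.5}$$

The cases $F=1$ and $r=0$ show that, given $A_n$, the coordinates of $(\rho g(W_n),QW_n)$ converge weakly to $\xi$ and $G_2$. The pairs are therefore tight. Since $\xi$ has no atoms, (4.5) passes to every subsequential limit and identifies its law as that of $(\xi,G_2)$. Finally, $W_n-QW_n=g(W_n)a_0/\sigma^2$ tends to zero in conditional probability, because $\rho\to\infty$. $\square$

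**5. Proof of Theorem 3.** For $y\in\ker g$, the set $\{s:a_0+y+sx_0\in D\}$ is an open subinterval of $(0,\infty)$. If $\|y\|\le\beta\delta^{1/2}$, it contains every positive $s$ in $[\|y\|^2/\beta^2,\delta]$. For such $y$, and $s\le\delta$, we thus have

$$0\le\psi(y)\le\|y\|^2/\beta^2,\qquad a_0+y+sx_0\in D\iff s>\psi(y). \tag{5.1}$$

Since $D$ is convex and open, $\psi$ is convex and upper semicontinuous. Put $\psi_n(y)=\rho^2\psi(y/\rho)$. For fixed $L>0$ and large $n$, (5.1) gives $0\le\psi_n\le4L^2/\beta^2$ on the ball $\|y\|\le2L$ of $\ker g$. By convexity, $\psi_n$ is then Lipschitz on the ball $\|y\|\le L$, with constant $4L/\beta^2$.

Set $\xi_n=\rho g(W_n)$ and $\eta_n=W_n-g(W_n)x_0\in\ker g$, so that

$$S_n/b_n=a_0+\eta_n/\rho+(\xi_n/\rho^2)x_0. \tag{5.2}$$

By Proposition 1, the conditional law of $(\xi_n,\eta_n)$ given $A_n$ converges to the law of $(\xi,G_2)$. Using Skorokhod's representation theorem, we realize these laws on one probability space so that $(\xi_n,\eta_n)\to(\xi,G_2)$ almost surely.

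By (5.1), almost surely for all large $n$, the right side of (5.2) lies in $D$ exactly when $\xi_n>\psi_n(\eta_n)$. By the Lipschitz bound,

$$\xi_n-\psi_n(\eta_n)=\xi-\psi_n(G_2)+o(1)\quad\text{almost surely}.$$

Also, $P(|\xi-\psi_n(G_2)|\le\varepsilon)\le2\varepsilon$ for all $n$ and $\varepsilon>0$, since $\xi$ is independent of $G_2$ and has density at most one. It follows that

$$P(S_n\in b_nD\mid A_n)=P(\xi>\psi_n(G_2))+o(1)=Ee^{-\psi_n(G_2)}+o(1).$$

By (5.1) and Fatou's lemma,

$$\liminf_nEe^{-\psi_n(G_2)}\ge Ee^{-\|G_2\|^2/\beta^2}>0.$$

With (2.5), this proves the assertions about $P(S_n\in b_nD)$. Taking $\mu=\gamma$ gives the one about $P(G\in\rho D)$. $\square$
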